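# Sums of products of trace functions with arbitrary monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry, Kowalski and Michel proved square-root cancellation in the sums $\sum_x K(\gamma_1x)\cdots K(\gamma_kx)e(hx/p)$, outside a small "diagonal" set of tuples in $\mathrm{PGL}_2$, when the monodromy group of $K$ is $\mathrm{SL}_r$ or $\mathrm{Sp}_r$. Their later work with Sawin reaches all non-solvable groups. We remove the monodromy hypothesis. The diagonal has the smallest possible order of magnitude for every geometrically irreducible sheaf outside an explicit list, and every sheaf on the list is a true exception. As an application, we bound bilinear forms below the Pólya–Vinogradov range for sheaves with solvable monodromy.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $\psi(x)=e(\mathrm{Tr}(x)/p)$, and let $c\ge1$ be an integer. A *sheaf* is a middle-extension $\overline{\mathbb Q}_\ell$-sheaf on $\mathbb P^1$. Isomorphism, irreducibility and monodromy are geometric unless stated otherwise.

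A sheaf is *admissible* if it is defined over a finite field, irreducible, pure of weight $0$, and of conductor at most $c$. The conductor is the rank, plus the number of singular points, plus the sum $\mathrm{Sw}$ of the Swan conductors. We set trace functions to $0$ at singular points, which affects none of our estimates. Implied constants depend only on $c$, and on $k,l,\delta,\varepsilon$ when these occur.

Let $\mathcal F_1,\dots,\mathcal F_k$ be admissible, with trace functions $K_i$. Call $(\gamma_1,\dots,\gamma_k)\in\mathrm{PGL}_2(\overline{\mathbb F}_p)^k$ **diagonal** if, for some $h\in\overline{\mathbb F}_p$,
$$H^2_c\Big(\mathbb A^1_{\overline{\mathbb F}_p},\ \bigotimes_i\gamma_i^*\mathcal F_i\otimes\mathcal L_{\psi(hx)}\Big)\neq0 .$$
If the data are defined over $\mathbb F_q$ and the tuple is not diagonal, Deligne's theorem gives [FKM, Prop. 1.1]
$$\sum_{x\in\mathbb F_q}K_1(\gamma_1x)\cdots K_k(\gamma_kx)\,\psi(hx)\ll\sqrt q\qquad\text{for all }h\in\mathbb F_q. \tag{1}$$
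Complex conjugates are included by taking dual sheaves.

### Previous results

The main theorem of [FKM] (Theorem 1.5) says which tuples can be diagonal when each $\mathcal F_i$ is a fixed *bountiful* sheaf or its dual. Bountiful means monodromy $\mathrm{SL}_r$ or $\mathrm{Sp}_r$ and no projective automorphisms. The $\gamma_i$ must then coincide in groups, up to an involution, so a finite set $A$ supports $O(|A|^{k/2})$ diagonal tuples. Further groups with simple Lie algebra are treated in [FKM, §2] and by Perret-Gentil [PG].

The strongest result I know is the revised version of [FKMS], by Fouvry, Kowalski, Michel and Sawin. They extend the Goursat–Kolchin–Ribet criterion, control the diagonal for affine transformations whenever the monodromy is **non-solvable**, and deduce bounds for bilinear forms. They also discuss rank one sheaves and some solvable groups with a non-nilpotent core. The general solvable case is left open in [FKMS, §1.4].

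For solvable monodromy, the $\gamma_i$ in a diagonal tuple need not pair up. Take $K(x)=\chi_1(x)\chi_2(x-1)$ and $\gamma_{a,b}(x)=(x-a)/(b-a)$. Then
$$K(\gamma_{a,b}x)K(\gamma_{a',b'}x)\overline{K(\gamma_{a,b'}x)K(\gamma_{a',b}x)}$$
is constant away from its singular points, for any distinct $a,a',b,b'$. We show that the bound $|A|^{k/2}$ nevertheless survives.

### New results

Let $G$ be the monodromy group of a sheaf $\mathcal F$. The adjoint action makes $\mathrm{Lie}\,G$ a subsheaf of $\mathrm{End}\,\mathcal F$. The **marks** of $\mathcal F$ are its singular points together with the isomorphism classes of irreducible constituents of $\mathrm{Lie}\,G$. We call the latter *Lie marks*.

**Theorem A.** *Suppose some $\gamma_i^*\mathcal F_i$ has a mark, other than the point $\infty$, that is not a mark of any $\gamma_j^*\mathcal F_j$ with $j\ne i$. Then the tuple is not diagonal.*

This criterion applies to all monodromy groups, and it recovers the theorem of [FKM] (see §2). Our main results determine exactly when the diagonal is small.

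For $p\nmid n$, a multiplicative character $\chi$ and a Laurent polynomial $g$, put
$$\mathcal S(n,\chi,g)=[y\mapsto y^n]_*(\mathcal L_\chi\otimes\mathcal L_{\psi(g)}),\qquad\text{with trace function }\sum_{y^n=x}\chi(y)\psi(g(y)).$$
Trivial $\chi$ and $g=0$ are allowed. A sheaf is of **Salié type** if it is isomorphic to $\sigma^*\mathcal S(n,\chi,g)$ for some $\sigma\in\mathrm{PGL}_2(\overline{\mathbb F}_p)$.

**Theorem B.** *Let $p>c^2$, and suppose no $\mathcal F_i$ is of Salié type. For all finitely supported functions $a_i$ on $\mathrm{PGL}_2(\overline{\mathbb F}_p)$,*
$$\sum_{(\gamma_1,\dots,\gamma_k)\ \mathrm{diagonal}}\ \prod_i|a_i(\gamma_i)|\le(kc)^{5k}\prod_i\|a_i\|_2 .$$
*In particular, for sheaves over $\mathbb F_q$ and arbitrary sets $A_i\subset\mathrm{PGL}_2(\mathbb F_q)$, the bound (1) holds for all but $(kc)^{5k}\prod|A_i|^{1/2}$ tuples in $\prod A_i$.*

*Conversely, if $\mathcal F$ is of Salié type, no such inequality holds, with any constant, for $c$ copies each of $\mathcal F$ and $\mathcal F^\vee$.*

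The exponent $1/2$ is optimal, as one sees by pairing each factor with its conjugate.

When the $\gamma_i$ range over a whole group $H$, there are fewer exceptions. Up to conjugacy, $\mathrm{PGL}_2$ has four non-trivial connected subgroups. Define the **$H$-exceptional** sheaves by the following table, in which $f$ denotes a polynomial.

| $H$ | $H$-exceptional sheaves |
|---|---|
| translations $\mathbb G_a$ | $\mathcal L_{\psi(f)}$ |
| dilations $\mathbb G_m$ | $\mathcal S(n,\chi,g)$ |
| affine group $\mathrm{Aff}$ | $\mathcal L_{\chi(x-a)}\otimes\mathcal L_{\psi(f)}$ |
| $\mathrm{PGL}_2$ | $\sigma^*\mathcal L_\chi$ and $\sigma^*\mathcal L_{\psi(f)}$ |

**Theorem C.** *Let $p>c^2$, let $\mathcal F$ be admissible over $\mathbb F_q$, and let each $\mathcal F_i$ be $\mathcal F$ or $\mathcal F^\vee$.*

1. *If $\mathcal F$ is not $H$-exceptional, then $H(\mathbb F_q)^k$ contains $O(|H(\mathbb F_q)|^{k/2})$ diagonal tuples.*
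2. *Suppose $\mathcal F$ is $H$-exceptional, with the data in the table defined over $\mathbb F_q$. Take $k=2c$, with $c$ copies each of $\mathcal F$ and $\mathcal F^\vee$. Then there are $\gg q\,|H(\mathbb F_q)|^{k/2}$ diagonal tuples.*

**Theorem D.** *Let $\mathcal F$ be admissible over $\mathbb F_p$, with trace function $K$, and let $0<\delta<1$. Let $\mathcal M\subset\mathbb F_p^\times$ have $M$ elements, and let $N$ be an integer with $p^\delta\le N\le p/2$. There is $\eta=\eta(\delta,c)>0$ such that the following hold for all complex coefficients.*

*(a) If $\mathcal F$ is not $H$-exceptional, $A\subset H(\mathbb F_p)$, $B\subset\mathbb F_p$, $|A|\ge p^{\frac12\dim H+\delta}$, $|B|\ge p^\delta$ and $|\beta_b|\le1$, then*
$$\sum_{\gamma\in A}\Big|\sum_{b\in B}\beta_bK(\gamma b)\Big|\ll|A||B|\,p^{-\eta}.$$

*(b) If $\mathcal F$ is not of the form $\mathcal L_\chi\otimes\mathcal L_{\psi(f)}$ with $f$ a polynomial, and $MN^2\ge p^{1+\delta}$, then*
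$$\sum_{m\in\mathcal M}\sum_{N\le n<2N}\alpha_mK(mn)\ll\|\alpha\|_2M^{1/2}N\,p^{-\eta}.$$

*(c) If $\mathcal F$ is not of the form $\mathcal S(n,\chi,g)$, $M\ge p^\delta$ and $MN\ge p^{3/4+\delta}$, then*
$$\sum_{m\in\mathcal M}\sum_{N\le n<2N}\alpha_m\beta_nK(mn)\ll\|\alpha\|_2\|\beta\|_2(MN)^{1/2}p^{-\eta}.$$

For non-solvable monodromy, (b) and (c) are due to [FKMS], who give explicit savings and treat more general monomial kernels. Theorem D obtains their ranges for the kernel $K(mn)$ for all solvable sheaves outside the stated families. This includes every admissible sheaf of rank at least $2$ whose monodromy group is finite of order prime to $p$. Some exclusion is necessary, as $K=\psi$ shows, but I do not claim that the exclusions in Theorem D are minimal.

**Sources of the ideas.** Theorem A combines two known mechanisms: unshared singularities, as in Burgess's method, and the Lie algebra form of Goursat's lemma [K2, §1.8]. Theorems B and C rest on counting the ways marks can be shared (Lemmas 6 and 7), and on a rigidity property of a single singularity (Lemma 4). The passage from diagonal counts to Theorem D follows [FKMS], using Xu's stratification idea [Xu] and the shift method of [FI, FM].

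## 2. Proof of Theorem A

We view sheaves as representations of the absolute Galois group $\Gamma$ of $\overline{\mathbb F}_p(x)$. Tensor products of irreducible representations are semisimple. Hence a tuple is diagonal exactly when $\bigotimes\gamma_i^*\mathcal F_i\otimes\mathcal L_{\psi(hx)}$ has a non-zero invariant vector for some $h$.

A sheaf and its dual have the same marks. The marks of $\gamma^*\mathcal F$ are the $\gamma^*\omega$ with $\omega$ a mark of $\mathcal F$, where $\gamma^*z=\gamma^{-1}z$ for a point $z$.

We claim that if $\mathcal H\subset\bigotimes_j\mathcal H_j$, then every mark of $\mathcal H$ is a mark of some $\mathcal H_j$. This is clear for points. For Lie marks, let $G$ be the monodromy group of $\bigoplus\mathcal H_j$. It embeds in $\prod G_{\mathcal H_j}$ and surjects onto $G_{\mathcal H}$. So $\mathrm{Lie}\,G_{\mathcal H}$ is a subquotient of the $\Gamma$-module $\bigoplus\mathrm{Lie}\,G_{\mathcal H_j}$, and the claim follows from the Jordan–Hölder theorem.

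If the tuple is diagonal, irreducibility gives an embedding
$$(\gamma_i^*\mathcal F_i)^\vee\hookrightarrow\bigotimes_{j\ne i}\gamma_j^*\mathcal F_j\otimes\mathcal L_{\psi(hx)} .$$
The only possible mark of $\mathcal L_{\psi(hx)}$ is $\infty$, so the claim proves the theorem. ∎

*Recovering* [FKM, Theorem 1.5]. Let $\mathcal F$ be bountiful of rank $r$, and put $\mathcal E=\mathrm{Lie}\,G$. If $\gamma^*\mathcal E\simeq\gamma'^*\mathcal E$, the two projective representations differ by an automorphism of $G/Z(G)$. Then $\gamma'^*\mathcal F$ is a rank one twist of $\gamma^*\mathcal F$ or its dual, so $\gamma'$ is $\gamma$ or $\xi\gamma$, where $\xi$ is the special involution.

Group the factors by this relation, and decompose the tensor product of each group into irreducibles. A constituent of rank greater than $1$ has the mark $\gamma^*\mathcal E$, which occurs in no other group. So only rank one constituents contribute to $H^2_c$. These exist in every group only if the tuple is not normal in the sense of [FKM]. They are trivial if there is no special involution, and have order dividing $r$ otherwise. This forces $h=0$, provided $p>r$ in the second case.

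## 3. Structure and rigidity

From now on $p>c^2$ and $\mathcal F$ is admissible of rank $r$. Theorem D is trivial for smaller $p$.

The group $G^0$ is semisimple [De, 1.3.9]. Thus $\mathcal F$ has a Lie mark if and only if $G$ is infinite. Each Lie mark is a sum of simple ideals, so it has rank at least $3$, and there are at most $r$ of them. In total $\mathcal F$ has at most $c$ marks.

The breaks of a tensor product are bounded by the pairwise maxima of the breaks of its factors. Hence any subsheaf $\mathcal E\subset\mathrm{End}\,\mathcal F$ has at most $c$ singular points and satisfies
$$\mathrm{Sw}(\mathcal E)\le2r\,\mathrm{Sw}(\mathcal F)\le c^2/2. \tag{2}$$

**Lemma 1** (cf. [K1, 4.1.6]). *Let $W$ be a representation of the inertia group at $0$ with Swan conductor $s>0$. At most $s$ dilations preserve its isomorphism class.*

*Proof.* These dilations form a group that permutes the composition factors of $W$. Let $W_0$ be a wild factor. If $\mu_n$ fixes $W_0$, with $p\nmid n$, then $W_0$ descends through the cyclic cover $x\mapsto x^n$. Hence $n$ divides $\mathrm{Sw}(W_0)$. Every subgroup of $\overline{\mathbb F}_p^\times$ is a union of such $\mu_n$, so the stabilizer of $W_0$ has order at most $\mathrm{Sw}(W_0)$. The orbit of $W_0$ has at most $s/\mathrm{Sw}(W_0)$ elements. ∎

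**Lemma 2.** *The stabilizer in $\mathrm{PGL}_2(\overline{\mathbb F}_p)$ of a Lie mark $\mathcal E$ of $\mathcal F$ has order at most $c^3$.*

*Proof.* The stabilizer permutes the singular points of $\mathcal E$, which suffices if there are at least three. Otherwise $\mathcal E$ is wild somewhere, because the tame fundamental group of $\mathbb G_m$ is abelian. If there are two singular points, a subgroup of index at most $2$ fixes both, and we apply Lemma 1 and (2).

Suppose there is one singular point, which we move to $\infty$. The Fourier transform $\widehat{\mathcal E}$ is a non-zero middle extension [K2, §7.3]. By the Euler–Poincaré formula its rank is $\sum\max(0,\lambda-1)$, summed over the breaks $\lambda$ of $\mathcal E$ at $\infty$. This is at most $\mathrm{Sw}(\mathcal E)<p$.

If translation by $a\ne0$ fixed $\mathcal E$, we would have $\widehat{\mathcal E}\simeq\widehat{\mathcal E}\otimes\mathcal L_{\psi(ax)}$. Taking determinants would give $p\mid\mathrm{rank}\,\widehat{\mathcal E}$, which is impossible. So the stabilizer is a subgroup of $\mathrm{Aff}$ without non-trivial translations. It is therefore abelian and fixes a point of $\mathbb A^1$. Lemma 1, applied at $\infty$, finishes the proof. ∎

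Call a point an **essential** singularity of $\mathcal F$ if its inertia group does not act by a tame scalar character.

**Lemma 3.** *If $\mathcal F$ is lisse on $\mathbb G_m$ and $G$ is finite, then $\mathcal F\simeq\mathcal S(r,\chi,g)$, where the pole orders of $g$ have sum less than $c$. If moreover $0$ is not essential, then $r=1$ and $g$ is a polynomial. If $\mathcal F$ is lisse at $0$, then also $\chi=1$.*

*Proof.* Feit and Thompson [FT] proved that a finite subgroup of $\mathrm{GL}_r(\mathbb C)$ has a normal abelian Sylow $p$-subgroup $P$ when $p>2r+1$. For $r\ge2$ we have $c\ge r+1$, so this applies to $G$. For $r=1$ the conclusion is obvious. The group $G/P$ is a prime-to-$p$ quotient of $\pi_1(\mathbb G_m)$, so it is cyclic and corresponds to a Kummer cover.

By Clifford theory, $\mathcal F$ is induced from an irreducible representation of a subgroup $G'\supset P$ on which $P$ acts by scalars. As $G'/P$ is cyclic, this representation has abelian image, hence rank one. Thus $\mathcal F=[y\mapsto y^r]_*\mathcal L$, with $\mathcal L$ of rank one, lisse on $\mathbb G_m$, and $\mathrm{Sw}(\mathcal L)=\mathrm{Sw}(\mathcal F)<c$.

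The prime-to-$p$ part of $\mathcal L$ is a Kummer sheaf. Let $\theta$ be its $p$-part. If $\theta^p\neq1$, then $\theta^p$ is wild somewhere, and Artin–Schreier–Witt theory gives $\mathrm{Sw}(\theta)\ge p\,\mathrm{Sw}(\theta^p)\ge p$. This is impossible. So $\theta=\mathcal L_{\psi(g)}$, where the pole orders of $g$ are the Swan conductors.

Finally, if $r>1$, the inertia representation at $0$ is induced from a proper subgroup and is not scalar. The last two assertions follow. ∎

For $z\in\mathbb P^1$, let $N_z\subset\Gamma$ be the closed normal subgroup generated by the inertia groups at $z$. It acts trivially on every sheaf that is lisse at $z$. The next lemma shows that $N_z$ detects dilations even when the local monodromy at $z$ does not.

**Lemma 4.** *Suppose $0$ is an essential singularity of $\mathcal F$. The set $\Lambda$ of dilations $\lambda$ such that $\mathcal F$ and $\lambda^*\mathcal F$ have a common irreducible constituent on $N_0$ is a group of order at most $c^2$.*

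*Proof.* By Clifford theory, the restriction of an irreducible sheaf to $N_0$ is a multiple of the sum of one $\Gamma$-orbit of irreducible representations. So $\Lambda$ is the stabilizer of the isomorphism class of $\mathcal F|_{N_0}$. If $\mathcal F$ is wild at $0$, apply Lemma 1.

Suppose $\mathcal F$ is tame at $0$, and let $\rho$ be its representation. The span $\mathcal E$ of $\rho(N_0)$ is a subalgebra of $\mathrm{End}\,\mathcal F$ stable under conjugation by $\Gamma$, hence a subsheaf. Since $\rho(g)\rho(n)\rho(g)^{-1}=\rho(gng^{-1})$, the sheaf $\mathcal E$ depends only on $\mathcal F|_{N_0}$. Therefore $\lambda^*\mathcal E\simeq\mathcal E$ for all $\lambda\in\Lambda$.

If $\mathcal E$ has singular points in $\mathbb G_m$, then $\Lambda$ permutes them freely, so $|\Lambda|\le c$. If $\mathcal E$ is wild at $\infty$, apply Lemma 1 and (2).

Otherwise $\mathcal E$ is a direct sum of Kummer characters. We show this is impossible. By Schur's lemma, each eigenspace is a line spanned by an invertible element. So the characters that occur form a finite group. This group is cyclic, because the tame fundamental group of $\mathbb G_m$ is procyclic. Hence the algebra $\mathcal E$ is generated by one element and is commutative.

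Inertia at $0$ acts on $\mathcal E$ through conjugation by elements of $\mathcal E$, so it acts trivially. A Kummer character unramified at $0$ is trivial, so $\mathcal E$ consists of scalars. This contradicts the hypothesis that $0$ is essential. ∎

**Corollary 5.** *Let $a$ be an essential singularity of $\mathcal F_i$, and fix a point $b\neq a$. In a diagonal tuple with $z=\gamma_i^{-1}a\ne\infty$, the element $\gamma_i$ is determined up to $O(1)$ possibilities by $z$, by $\gamma_i^{-1}b$, and by those $\gamma_j$ $(j\neq i)$ for which $\gamma_j^*\mathcal F_j$ is singular at $z$.*

*Proof.* The group $N_z$ acts trivially on the remaining factors and on $\mathcal L_{\psi(hx)}$. So $(\gamma_i^*\mathcal F_i)^\vee$ shares an $N_z$-constituent with the tensor product of the given factors. That product has at most $c^k$ constituents.

If two candidates $\gamma_i,\gamma_i'$ share the same constituent, then $\gamma_i'\gamma_i^{-1}$ fixes $a$ and $b$. In a coordinate with $a=0$ and $b=\infty$, it lies in the group $\Lambda$ of Lemma 4. ∎

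## 4. Two counting lemmas

The first is an application of the generalized Cauchy–Schwarz inequality, a special case of Finner's inequality [Fi].

**Lemma 6.** *Let $\Omega$ be a set with a distinguished element $\infty$. For $1\le i\le k$, let $\Phi_i$ be a family of at most $\mu$ maps $X_i\to\Omega$. Let $\Phi_i^0\subset\Phi_i$ consist of at most $b$ maps whose values determine an element of $X_i$ up to $R$ possibilities.*

*Let $\Delta\subset\prod X_i$ be the set of tuples $(t_i)$ such that, for all $i$ and all $\phi\in\Phi_i^0$, the value $\phi(t_i)$ is either $\infty$ or $\phi'(t_j)$ for some $j\ne i$ and $\phi'\in\Phi_j$. Then, for finitely supported $a_i$,*
$$\sum_{\Delta}\prod_i|a_i(t_i)|\le(k\mu)^{bk}R^{k/2}\prod_i\|a_i\|_2 .$$

*Proof.* For each pair $(i,\phi)$ with $\phi\in\Phi_i^0$, choose either $\infty$ or a partner $(j,\phi')$. There are at most $(k\mu)^{bk}$ such patterns. Fix one.

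Each chosen equation $\phi(t_i)=\phi'(t_j)$ defines an edge between $i$ and $j$. Attach to it a variable in $\Omega$ recording the common value. Let $f_i$, a function of the variables on the edges at $i$, be the sum of $|a_i(t)|$ over those $t\in X_i$ compatible with these values and with the prescribed values $\infty$.

Each such sum has at most $R$ terms, and each $t$ occurs in at most one of them. So $\|f_i\|_2\le R^{1/2}\|a_i\|_2$.

The pattern contributes $\sum\prod_if_i$, where each variable occurs in exactly two factors. Replace $f_1,f_2$ by the sum of $f_1f_2$ over their common variables. By Cauchy–Schwarz, the new function has norm at most $\|f_1\|_2\|f_2\|_2$. Each remaining variable still occurs in exactly two factors. By induction, $\sum\prod f_i\le\prod\|f_i\|_2$. ∎

**Lemma 7.** *Suppose each element $t$ of a set $X$ has two distinct "ends" in $\mathbb P^1(\overline{\mathbb F}_p)$, forming a set stable under the $q$-Frobenius. Suppose $O(q)$ elements have any given ends. Let $\Delta\subset X^k$ be such that, for every tuple in $\Delta$, every $i$ and every end $z\ne\infty$ of $t_i$:*

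*(i) $z$ is an end of some $t_j$ with $j\ne i$;*

*(ii) $t_i$ is determined up to $O(1)$ possibilities by its ends and by those $t_j$ $(j\ne i)$ that have $z$ as an end.*

*Then $|\Delta|\ll q^{3k/2}$. If $\infty$ is an end of every element of $X$, then $|\Delta|\ll q^k$.*

*Proof.* A tuple defines a multigraph with $k$ labelled edges, whose vertices are the ends. Suppose it has $v$ finite vertices, and $\kappa$ components not containing $\infty$. The finite vertices are the roots of a monic polynomial of degree $v$ over $\mathbb F_q$, so there are $O(q^v)$ such graphs.

Fix one. Choose a root in each component, taking $\infty$ when possible, and choose a spanning forest. The forest has $v-\kappa$ edges. There are $O(q^{k-v+\kappa})$ choices for the $t_i$ outside the forest.

Now work from the leaves towards the roots. For each forest edge, apply (ii) at its end farther from the root. This determines the remaining $t_i$ up to $O(1)$ possibilities. The total is $O(q^{k+\kappa})$.

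By (i), each of the $\kappa$ components has at least two edges, so $\kappa\le k/2$. In the last assertion, $\kappa=0$. ∎

## 5. Proofs of Theorems B and C

### The upper bound in Theorem B

By Lemma 3, a sheaf that is not of Salié type has either three singular points or a Lie mark. Apply Lemma 6 with $X_i=\mathrm{PGL}_2(\overline{\mathbb F}_p)$, letting $\Phi_i$ consist of the maps $\gamma\mapsto\gamma^*\omega$ for the marks $\omega$ of $\mathcal F_i$. For $\Phi_i^0$ take three singular points or one Lie mark.

By Theorem A, all diagonal tuples lie in $\Delta$. By Lemma 2 we may take $\mu=c$, $b=3$ and $R=c^3$. The constant is $(kc)^{3k}c^{3k/2}\le(kc)^{5k}$. ∎

### The upper bound in Theorem C

The same argument applies whenever $\mathcal F$ has a set of at most three marks whose pointwise stabilizer in $H$ has bounded order. So we may assume that $G$ is finite.

*Translations and dilations.* One singular point in $\mathbb A^1$, respectively $\mathbb G_m$, suffices. If there is none, $\mathcal F$ is exceptional by Lemma 3.

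*The affine group.* Two finite singular points suffice. Otherwise $\mathcal F$ is lisse outside a set $\{a,\infty\}$. Since $\mathcal F$ is not exceptional, Lemma 3 shows that $a$ is essential. As the only finite singular point, $a$ lies in $\mathbb F_q$.

Give $\gamma\in\mathrm{Aff}(\mathbb F_q)$ the ends $\gamma^{-1}a$ and $\infty$. Conditions (i) and (ii) of Lemma 7 hold by Theorem A and Corollary 5. So there are $O(q^k)$ diagonal tuples.

*The group $\mathrm{PGL}_2$.* Three singular points suffice. By Lemma 3, the only other non-exceptional case has exactly two singular points $a,b$. Give $\gamma\in\mathrm{PGL}_2(\mathbb F_q)$ the ends $\gamma^{-1}a$ and $\gamma^{-1}b$. These form a Frobenius-stable set, and at most $q+1$ elements have given ordered ends. If both $a$ and $b$ are essential, Lemma 7 gives $O(q^{3k/2})$.

Otherwise Lemma 3 gives $\mathcal F\simeq\sigma^*(\mathcal L_\chi\otimes\mathcal L_{\psi(f)})$, with $\chi\ne1$ and $1\le D=\deg f<p$. In a diagonal tuple, $\sum\pm f(\sigma\gamma_ix)+hx$ defines a trivial Artin–Schreier sheaf. Its pole orders are less than $p$, so it is constant.

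Fix the ordered ends. If $v$ distinct finite points occur among them, there are $O(q^v)$ ways to do this. Then $\sigma\gamma_i=\lambda_i\theta_i$, where $\theta_i$ is fixed and the scalar $\lambda_i$ takes $O(q)$ values.

Suppose $v'$ of the $v$ points are poles of some $\theta_i$. At each of them, the leading polar coefficient gives a relation $\sum c_i\lambda_i^D=0$ with all $c_i\neq0$. Here $i$ runs over the indices with a pole at that point, so different relations involve disjoint sets of variables. The count is therefore $O(q^{v+k-v'})$.

By Theorem A, each of the other $v-v'$ points is a zero of at least two $\theta_i$. Hence $v-v'\le k/2$, as required. ∎

### The lower bounds

Normalize $f$ and $g$ to have no exponents divisible by $p$. The sum $D$ of their pole orders is then $\mathrm{Sw}(\mathcal F)\le c-1$. We take $h=0$. By Cauchy–Schwarz, a map from a set $Z$ to a set of size $q^D$ has at least $|Z|^2q^{-D}$ pairs with equal image.

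For $\mathcal L_{\psi(f)}$, apply this to the map $(\gamma_i)_{i\le c}\mapsto\sum f(\gamma_ix)$ modulo constants. We get $\gg q^{2c-D}$ diagonal tuples of translations, and $\gg q^{4c-D}$ diagonal tuples of affine maps. The first count settles $\mathbb G_a$. The second, after composing with $\sigma^{-1}$, settles $\sigma^*\mathcal L_{\psi(f)}$ for $\mathrm{PGL}_2$.

For $\sigma^*\mathcal L_\chi$, all tuples with $\sigma\gamma_{i+c}=\lambda_i\sigma\gamma_i$ and $\lambda_i\in\mathbb F_q^\times$ are diagonal. There are $\gg q^{4c}$ of them.

For $\mathcal L_{\chi(x-a)}\otimes\mathcal L_{\psi(f)}$, take $\gamma_ix=a+s_i(x-x_i)$ with $x_{i+c}=x_i$. The Kummer factors cancel. For each $(x_i)$, Cauchy–Schwarz in the $s_i$ gives $\gg q^{2c-D}$ diagonal tuples. The total is $\gg q^{3c-D}$.

For $\mathcal F=\mathcal S(n,\chi,g)$, the projection formula shows that $\bigotimes_{i\le c}[x\mapsto t_i^nx]^*\mathcal F$ contains $\mathcal S\big(n,\chi^c,\sum_i g(t_iy)\big)$. So two $c$-tuples with the same $\sum_i g(t_iy)$ form a diagonal tuple. This gives $\gg q^{2c-D}$ diagonal tuples of dilations.

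Since $c-D\ge1$, Theorem C(2) follows. For the converse in Theorem B, use the last count with $A_i=\sigma^{-1}\mathbb G_m(\mathbb F_q)$ and let $q\to\infty$. ∎

## 6. Bilinear forms

Now $\mathcal F$ is defined over $\mathbb F_p$. We consider families
$$K_t(x)=K(\gamma_{t,1}x)\qquad\text{or}\qquad K_t(x)=K(\gamma_{t,1}x)\overline{K(\gamma_{t,2}x)},$$
where $t$ runs over an $\mathbb F_p$-variety $X$ of dimension $d$. In all our cases, $X$ is the complement of a hypersurface of degree $O(1)$ in $\mathbb P^d$ with $d\le3$, and the maps $t\mapsto\gamma_{t,j}$ are given by polynomials of degree at most $2$.

Call $(t_1,\dots,t_{2m})$ diagonal if the factors of $K_{t_1}\cdots K_{t_m}\overline{K_{t_{m+1}}\cdots K_{t_{2m}}}$ form a diagonal tuple. Call the family **good** if, for all $m$ and $q$, the set $X(\mathbb F_q)^{2m}$ contains $O_m(q^{dm})$ diagonal tuples. By Theorem C, the family $X=H$ is good when $\mathcal F$ is not $H$-exceptional.

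### The family for part (c)

The following rank one sheaves will be treated separately:
$$\mathcal L_{\chi_1(x)}\otimes\mathcal L_{\chi_2(x-a)}\otimes\mathcal L_{\psi(f)},\qquad a\ne0,\quad\chi_2\ne1,\quad f\text{ a polynomial}. \tag{3}$$

**Proposition 8.** *Suppose $\mathcal F$ is neither $\mathbb G_m$-exceptional nor of the form (3). There is a Frobenius-stable set $T\subset\overline{\mathbb F}_p^\times$ of size $O(1)$ such that the family*
$$K_{(r,s_1,s_2)}(x)=K(s_1(x+r))\overline{K(s_2(x+r))},\qquad s_1s_2\ne0,\quad s_1/s_2\notin T,$$
*is good, with $d=3$. The two factors of a single $K_t$ never form a diagonal pair.*

*Proof.* Let $\Omega^*$ be the set of marks of $\mathcal F$ other than the points $0$ and $\infty$. It is non-empty by Lemma 3. Let $T$ consist of the dilations that carry some element of $\Omega^*$ into $\Omega^*$, together with the group $\Lambda$ of Lemma 4 if $0$ is essential. Then $1\in T$, and $|T|\ll1$ by Lemmas 2 and 4. Being intrinsically attached to $\mathcal F$, the set $T$ is Frobenius-stable.

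For $\omega\in\Omega^*$, the mark $\gamma_{t,j}^*\omega$ is not a mark of the other factor of $K_t$. By Theorem A this proves the last assertion. It also shows that, in a diagonal tuple, each such mark of $t_i$ is shared with a different index.

If $0$ is essential, the point $-r_i$ must also be shared with a different index. Otherwise $N_{-r_i}$ would act trivially on all the other factors, forcing $s_{i,1}/s_{i,2}\in\Lambda$.

These shared marks determine $t_i$ up to $O(1)$ possibilities in each of three cases:

- $\Omega^*$ contains a Lie mark;
- $\Omega^*$ contains two points;
- $\Omega^*$ contains a point, and $0$ is essential.

In these cases Lemma 6 shows that the family is good.

In the remaining case, $G$ is finite, $\Omega^*=\{a\}$ with $a\in\mathbb F_p^\times$, and $0$ is not essential. Twisting $\mathcal F$ by a Kummer sheaf $\mathcal L_\chi$ does not change which tuples are diagonal, so we may assume that $\mathcal F$ is lisse at $0$. If $a$ were not essential, a further twist by some $\mathcal L_{\chi(x-a)}$ would be lisse on $\mathbb A^1$. These twists do not increase the conductor, so Lemma 3 would put $\mathcal F$ in the form (3). Hence $a$ is essential.

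Give $t$ the ends $a/s_1-r$ and $a/s_2-r$. Once the ends are given, either of $\gamma_{t,1},\gamma_{t,2}$ determines $t$. So Theorem A and Corollary 5 verify the hypotheses of Lemma 7, which gives $O(q^{3m})$ diagonal tuples. ∎

### From diagonal counts to short sums

The next argument is Xu's [Xu], in the form developed in [FKMS].

**Proposition 9.** *Consider a good family of dimension $d$. Let $l$ be a multiple of $d$, let $B\subset\mathbb F_p$ satisfy $|B|^l\ge p^{d/2}$, and let $|\beta_b|\le1$. Then*
$$\sum_{t\in X(\mathbb F_p)}\Big|\sum_{b\in B}\beta_bK_t(b)\Big|^{2l}\ll p^{d/2}|B|^{2l}.$$

*Proof.* Write $l=dm$. For $\mathbf b\in\mathbb F_q^{2l}$ put
$$S_q(\mathbf b)=\sum_{t\in X(\mathbb F_q)}\prod_{i\le l}K_t(b_i)\overline{K_t(b_{i+l})}.$$
It suffices to bound $\sum_{\mathbf b\in B^{2l}}|S_p(\mathbf b)|$. Exchanging summations, and using (1) and goodness, we get for every $q$
$$\sum_{\mathbf b\in\mathbb F_q^{2l}}|S_q(\mathbf b)|^{2m}=\sum_{t_1,\dots,t_{2m}}\Big|\sum_{b\in\mathbb F_q}\prod_{j\le m}K_{t_j}(b)\overline{K_{t_{j+m}}(b)}\Big|^{2l}\ll q^{2dm+l}+q^{dm+2l}\ll q^{3l}. \tag{4}$$

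The $S_q$ are the trace functions of a mixed complex $\mathcal C$ on $\mathbb A^{2l}$. It is built from $\mathcal F$ and $\mathcal F^\vee$, extended by zero, using pullbacks, tensor products and one compactly supported direct image.

We use quantitative sheaf theory [SFFK, §§6–7]. These operations keep the complexity bounded, as do restriction to a closed set of bounded degree and passage to simple perverse constituents. The complexity in turn bounds ranks, degrees of supports and degrees of non-lisse loci. By induction on dimension, $\mathbb A^{2l}$ is therefore a disjoint union of $O(1)$ smooth connected locally closed $\mathbb F_p$-subvarieties $Y$ with two properties:

- the closure of $Y$ has degree $O(1)$;
- the cohomology sheaves of $\mathcal C$ are lisse on $Y$, of total rank $O(1)$.

Fix a stratum $Y$ with an $\mathbb F_p$-point, so that $Y$ is geometrically connected. In the Grothendieck group write $[\mathcal C|_Y]=\sum n_i[\mathcal V_i]$. Here $n_i\ne0$, and the $\mathcal V_i$ are arithmetically irreducible and pairwise arithmetically non-isomorphic. If the sum is empty, $S_p$ vanishes on $Y$. Otherwise each $\mathcal V_i$ is pure [De, 3.4.1]. Let $w$ be the largest weight, so that $S_p\ll p^{w/2}$ on $Y$.

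For $q=p^j$ with $j\to\infty$, the trace formula and Deligne's bounds give
$$q^{-\dim Y-w}\sum_{Y(\mathbb F_q)}|S_q|^2=\sum_{i,i'}n_in_{i'}\,\mathrm{tr}\big(\mathrm{Fr}^j\mid\mathrm{Hom}_{\rm geom}(\mathcal V_{i'},\mathcal V_i)\big)+o(1),$$
where $i,i'$ run over the terms of weight $w$. The Frobenius eigenvalues have modulus $1$, and the eigenvalue $1$ occurs exactly when $i=i'$. So the Cesàro mean over $j$ of the right side is at least $1$.

By Hölder's inequality, $\sum_{Y(\mathbb F_q)}|S_q|^{2m}\gg q^{\dim Y+mw}$ for infinitely many $q$. Comparison with (4) gives
$$\dim Y\le2l-m(w-d).$$
By Bézout's theorem, $|Y\cap B^{2l}|\ll|B|^{\dim Y}$. So $Y$ contributes $O(|B|^{\dim Y}p^{w/2})$. This is $O(|B|^{2l}p^{d/2})$ trivially if $w\le d$. If $w>d$, the same bound follows from the dimension estimate and $|B|^m\ge p^{1/2}$. ∎

### Proof of Theorem D

For non-negative functions $\nu$ and $F$, Hölder's inequality gives $\sum\nu F\le\|\nu\|_1^{1-1/l}\|\nu\|_2^{1/l}\|F\|_{2l}$. So if $\|\nu\|_1\le Q$, $\|\nu\|_2^2\ll Qp^\varepsilon$ and $\sum F^{2l}\ll LV^{2l}$, then
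$$\sum\nu F\ll QV\,(Lp^\varepsilon/Q)^{1/(2l)}. \tag{5}$$
Below, $l$ is always a multiple of $d$ large enough for Proposition 9 to apply. Part (a) follows from Theorem C, Proposition 9 and (5), with $\nu=\mathbf 1_A$ and $V=|B|$.

**Reduction of (b) and (c).** For (b), put $\tau=1$, $\mathcal W=\mathcal M$ and $J_m(n)=K(mn)$. For (c), put $\tau=2$ and
$$\mathcal W=\{\mathbf m\in\mathcal M^2:m_1/m_2\notin T\},\qquad J_{\mathbf m}(n)=K(m_1n)\overline{K(m_2n)},$$
with $T=\{1\}$ if $\mathcal F$ has the form (3). In both parts $M^\tau N^2\ge p^{(\tau+1)/2+\delta}$. We claim that, for some $\eta'>0$,
$$\Sigma:=\sum_{\mathbf m\in\mathcal W}\Big|\sum_{N\le n<2N}J_{\mathbf m}(n)\Big|\ll M^\tau Np^{-\eta'}. \tag{6}$$
This suffices. By Cauchy–Schwarz, the sum in (b) is $\ll\|\alpha\|_2(N\Sigma)^{1/2}$. The square of the sum in (c) is $\ll\|\alpha\|_2^2\|\beta\|_2^2\big(N+(N\Sigma)^{1/2}\big)$, where the term $N$ accounts for the pairs with $m_1/m_2\in T$.

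Each $J_{\mathbf m}$ satisfies (1). In (b) this holds because $\mathcal F$ is not an additive character, and in (c) by Proposition 8 or Theorem A. So completion proves (6) when $N\ge p^{1/2+\delta/8}$.

Assume $N$ is smaller, and put $U=\lfloor Np^{-\delta/4}\rfloor$, so that $NU\le p$. For every $b\in\mathbb F_p$,
$$\#\{N\le n,n'<2N,\ 1\le u,u'\le U:\ (n-b)u'\equiv(n'-b)u \pmod p\}\ll NUp^\varepsilon. \tag{7}$$
Indeed, for fixed $u,u'$, subtracting one solution from the others reduces the count to that of $iu'\equiv i'u$ with $|i|,|i'|<N$. The case $i=0$ contributes $U^2\le NU$. Otherwise $(i,u')$ leaves $O(1)$ values for the non-zero integer $i'u$, and the divisor bound applies.

For a positive integer $V\ll p^{\delta/8}$, shifting $n$ by $uv$ gives
$$\Sigma\le\frac1{UV}\sum_{\mathbf m\in\mathcal W}\sum_{N\le n<2N}\sum_{u\le U}\Big|\sum_{v\le V}J_{\mathbf m}(n+uv)\Big|+O(M^\tau Np^{-\delta/8}). \tag{8}$$

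**Sheaves not of the form (3).** We have $J_{\mathbf m}(n+uv)=K_{(n/u,\,u\mathbf m)}(v)$ in a good family of dimension $d=\tau+1$. For $\tau=1$ this is the family $K(s(x+r))$, which is good by Theorem C. For $\tau=2$ it is the family of Proposition 8.

Take $V=\lceil p^{\delta/8}\rceil$, and let $\nu(t)$ count the representations $t=(n/u,u\mathbf m)$. By (7) and Proposition 9, the estimate (5) applies with
$$L=p^{d/2},\qquad Q=M^\tau NU\gg p^{d/2+3\delta/4}.$$
Inserting this in (8) proves (6), with $\eta'$ depending only on $\delta$.

**Sheaves of the form (3).** The data in (3) may be taken over $\mathbb F_p$, since the class of $\mathcal F$ is Frobenius-invariant. Put
$$R_{\mathbf x}(v)=\chi_2(v-x_1)\quad(\tau=1),\qquad R_{\mathbf x}(v)=\chi_2(v-x_1)\overline{\chi_2(v-x_2)},\ \ x_1\ne x_2\quad(\tau=2).$$
By Theorem A and Lemma 6, this family is good, of dimension $\tau$.

Take $V=\lceil p^{\delta/(8c^2)}\rceil$, and let
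$$F(\mathbf x)=\sup_P\Big|\sum_{v\le V}R_{\mathbf x}(v)e(P(v))\Big|,$$
the supremum being over real polynomials of degree less than $c$. The inner sum in (8) is at most $F(\mathbf x)+O(1)$, where $x_j=(a/m_j-n)/u$.

We remove the supremum by discretizing, as in [HP]. Rounding the non-constant coefficients of $P$ modulo $1$ to multiples of $V^{-c}$ changes the sum by $O(1)$, and leaves at most $V^{c^2}\ll p^{\delta/8}$ polynomials. So Proposition 9 gives $\sum F^{2l}\ll LV^{2l}$ with $L=p^{\tau/2+\delta/8}$.

If $M\ge p^{1/2+\delta/2}$, fix $(n,u)$. The map $\mathbf m\mapsto\mathbf x$ is injective, so (5) applies with $Q=M^\tau\ge p^{\tau/2+\delta/2}$.

Otherwise fix the last coordinate $m_\tau$. By (7) with $b=a/m_\tau$, the estimate (5) applies with $Q=M^{\tau-1}NU\gg p^{\tau/2+\delta/4}$.

In both cases $L/Q\ll p^{-\delta/8}$. This proves (6), and with it Theorem D. ∎

## References

[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

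[FT] W. Feit, J. G. Thompson, *Groups which have a faithful representation of degree less than $(p-1)/2$*, Pacific J. Math. 11 (1961).

[Fi] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).

[FKM] É. Fouvry, E. Kowalski, Ph. Michel, *A study in sums of products*, Phil. Trans. R. Soc. A 373 (2015); arXiv:1405.2293.

[FKMS] É. Fouvry, E. Kowalski, Ph. Michel, W. Sawin, *Bilinear forms with trace functions*, arXiv:2511.09459, revised version.

[FM] É. Fouvry, Ph. Michel, *Sur certaines sommes d'exponentielles sur les nombres premiers*, Ann. Sci. ÉNS 31 (1998).

[FI] J. Friedlander, H. Iwaniec, *Incomplete Kloosterman sums and a divisor problem*, Ann. of Math. 121 (1985).

[HP] D. R. Heath-Brown, L. B. Pierce, *Burgess bounds for short mixed character sums*, J. London Math. Soc. 91 (2015).

[K1] N. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Princeton, 1988.

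[K2] N. Katz, *Exponential Sums and Differential Equations*, Princeton, 1990.

[PG] C. Perret-Gentil, *Gaussian distribution of short sums of trace functions over finite fields*, Math. Proc. Cambridge Philos. Soc. 163 (2017).

[SFFK] W. Sawin, A. Forey, J. Fresán, E. Kowalski, *Quantitative sheaf theory*, J. Amer. Math. Soc. 36 (2023).

[Xu] J. Xu, *Stratification for multiplicative character sums*, Int. Math. Res. Not. (2020).
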